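\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\rd{{\rm d}}
\def\std{{\rm std}}

\title{Contact $(+1)$-surgeries and exotic Weinstein balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhou proved that contact $(+1)$-surgery along the attaching sphere in $S^{n-1}\times S^n$ of an exotic Weinstein ball has vanishing contact homology. He asked whether such surgeries give different tight contact manifolds, and expected that they do. We show that in general they do not. For every $n\ge3$ there is such a sphere with an overtwisted $(+1)$-surgery, and for $n\ge5$ infinitely many inequivalent ones give the same overtwisted contact sphere. The examples come from a local modification of Legendrian spheres. It makes the $(+1)$-surgery overtwisted in any contact manifold, while in $S^{n-1}\times S^n$ it preserves the non-vanishing of symplectic cohomology of the handle attachment.
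\end{abstract}
\maketitle

\section{Introduction}
Overtwisted contact structures are classified by formal data \cite{BEM}, and so are loose Legendrians in dimension at least five \cite{Mu}. Casals, Murphy, and Presas \cite{CMP} tied these two $h$-principles together: the contact manifold $Y_\Lambda$ obtained by $(+1)$-surgery along a loose Legendrian sphere $\Lambda\subset Y$ is overtwisted. It is then natural to ask how much of the rigidity of a non-loose sphere is inherited by its $(+1)$-surgery.

Contact homology often sees none of it. Zhou \cite{Zh} proved that it vanishes for $Y_\Lambda$ when $Y$ bounds a subcritical domain, or a flexible one with torsion $c_1$, in which $\Lambda$ is nontrivial in rational homology. Avdek, Li, and Zhou \cite{ALZ} proved that it vanishes when $Y$ is the standard sphere and the Thurston--Bennequin invariant of $\Lambda$ differs from that of the unknot. In dimension three, Avdek \cite{Av} showed that a $(+1)$-surgery with vanishing contact homology can be tight.

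Zhou proposed the following candidates for tightness in higher dimensions. Throughout the paper $n\ge3$, and
$$W_0=DT^*S^{n-1}\times\D,\qquad Y_0=\partial W_0\simeq S^{n-1}\times S^n.$$
By Lazarev \cite{La}, every Weinstein structure on the $2n$-ball is homotopic to one of the form $W_0\cup H_\Lambda$, where $H_\Lambda$ is a critical handle attached along a Legendrian sphere $\Lambda\subset Y_0$. We call $\Lambda$ an \emph{attaching sphere} of that ball. It is smoothly isotopic to $S^{n-1}\times\{\mathrm{pt}\}$, and it is not loose if the ball is exotic \cite[Proposition 1.6 and \S4.4]{Zh}. In \cite[Question 1.8]{Zh}, Zhou asked whether $(+1)$-surgeries along these spheres give (different) tight contact manifolds. He expected so, since the alternative is that one overtwisted sphere arises in infinitely many ways from the same formal data. Our main result is that this alternative does occur.

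\begin{theorem}\label{thm:main}
For every $n\ge3$, there is a Weinstein $2n$-ball with nonzero symplectic cohomology over every field and an attaching sphere for it whose $(+1)$-surgery is overtwisted.

For $n\ge5$, there are Legendrian spheres $\Lambda_p\subset Y_0$, indexed by the primes $p$, with the following properties.
\begin{enumerate}
\item $X_p=W_0\cup H_{\Lambda_p}$ is diffeomorphic to a ball, and $SH^*(X_p;\F_q)=0$ for a prime $q$ if and only if $q=p$.
\item The $\Lambda_p$ are non-loose and formally Legendrian isotopic to each other. No contactomorphism of $Y_0$ takes $\Lambda_p$ to $\Lambda_q$ for $p\neq q$.
\item The $(+1)$-surgeries along the $\Lambda_p$ all give the same overtwisted contact structure on $S^{2n-1}$.
\end{enumerate}
\end{theorem}

Read backwards, this says that a non-loose Legendrian is far from being determined by its Legendrian surgery.

\begin{corollary}\label{cor:dual}
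For $n\ge5$, there is an overtwisted contact $S^{2n-1}$ containing infinitely many parametrized Legendrian spheres, no two related by a contactomorphism, each of which has tight complement and Legendrian surgery $Y_0$.
\end{corollary}

Both statements come from a modification that takes place in a Darboux ball and makes sense in any contact manifold.

\begin{theorem}\label{thm:local}
For every $n\ge3$, there is a Legendrian sphere $J\subset(S^{2n-1},\xi_{\std})$ with the following property. Given a Legendrian sphere $\Lambda$ in a closed connected contact manifold $Y^{2n-1}$, one can form a connected sum $\Lambda\#J\subset Y\#S^{2n-1}=Y$ such that:
\begin{enumerate}
\item\label{l1} $Y_{\Lambda\#J}$ is overtwisted.
\item\label{l2} If $Y=\partial W$, where $W$ is the standard ball or a boundary connected sum of copies of $W_0$, then for every field $\K$,
$$SH^*(W\cup H_\Lambda;\K)\ne0\quad\Longrightarrow\quad SH^*(W\cup H_{\Lambda\#J};\K)\neq0.$$
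In that case $\Lambda\#J$ is not loose.
\end{enumerate}
\end{theorem}

The idea is as follows. After creating a cancelling pair of handles of index $n-1$ and $n$, we can make $\Lambda$ pass once through the $(n-1)$-handle. Then $\Lambda$ would be loose were it not for the attaching sphere $K$ of the $n$-handle. We replace $K$ by its connected sum with a small unknot $m$ linking $\Lambda$. This does not change the ambient manifold, and it does not kill Floer theory, because the Reeb chords between $m$ and the other components can be set to zero. However, $m$ becomes loose after the $(+1)$-surgery along $\Lambda$. The surgered manifold is therefore obtained from an overtwisted one by attaching a flexible handle.

Making one handle loose at the cost of changing the belt sphere of another is an idea of Lazarev \cite{La,La2}, based on the handle slides of Casals and Murphy \cite{CM}. The behavior of meridians under contact surgery in dimension three was studied by Ding and Geiges \cite{DG}. We prove the looseness of $m$ by a direct computation, so no handle calculus is needed. For overtwistedness criteria for $(+1)$-surgeries in dimension three, see Ding, Li, and Wu \cite{DLW}. The primes in Theorem \ref{thm:main}, and the restriction $n\geq5$, come from the work of Lazarev and Sylvan \cite{LS}.

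Our construction changes the Weinstein ball. In particular, we do not decide whether the $(+1)$-surgery along an arbitrary attaching sphere is overtwisted, and the following part of Zhou's question remains open.

\begin{question}
Is there any attaching sphere of a Weinstein ball whose $(+1)$-surgery is tight?
\end{question}

\section{Contact $(+1)$-surgeries and loose Legendrians}\label{s:2}
Contact structures are cooriented, and contactomorphisms preserve coorientations. Spheres along which we perform surgery are parametrized. We write $Y(K)$ for the Legendrian surgery along $K$, and $Y_\Lambda$ for the $(+1)$-surgery along $\Lambda$.

\subsection{The surgery model}\label{ss:model}
On $\R^n_x\times\R^n_y$, consider the Liouville form $\lambda=2x\cdot\rd y+y\cdot\rd x$, whose Liouville vector field is $2x\partial_x-y\partial_y$. The hypersurfaces
$$N_+=\{|x|=1\},\qquad N_-=\{|y|=1\}$$
are transverse to this vector field, and each is contactomorphic to $J^1S^{n-1}$. Their zero sections $\Lambda_+=\{y=0\}$ and $\Lambda_-=\{x=0\}$ are the belt sphere and the attaching sphere of a critical handle. The Liouville flow gives a contactomorphism
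$$\Phi:N_+\setminus\Lambda_+\to N_-\setminus\Lambda_-,\qquad \Phi(x,y)=\big(|y|^2x,\ y/|y|\big).$$
Given $\Lambda\subset Y$, identify a neighborhood $N$ of $\Lambda$ with $\{|y|<r\}\subset N_+$. Then
$$Y_\Lambda=(Y\setminus\Lambda)\cup_\Phi N',\qquad N'=\{|x|<r^2\}\subset N_-.$$
We call $\Lambda_-\subset Y_\Lambda$ the \emph{dual sphere}. Legendrian surgery along it gives back $Y$, with belt sphere $\Lambda$. For $\delta>0$, the map $(x,y)\mapsto(x,\delta y)$ is a contactomorphism of $N_+$, which $\Phi$ intertwines with the contactomorphism $(x,y)\mapsto(\delta^2x,y)$ of $N_-$. We call these maps \emph{scalings}. For small $\delta$, they take any given compact sets into $N$ and $N'$.

\subsection{Loose Legendrians}
A \emph{loose chart} for a Legendrian is a box $C\times\{|q|,|p|\le b\}\subset\R^3\times T^*\R^{n-2}$ in which the Legendrian is the product of a zigzag arc in $C$ with the zero section, where $b$ is large compared to the size of $C$; see \cite{Mu} and \cite[\S7.7]{CE}. A connected Legendrian is loose if it has such a chart. A link is loose if each component is loose in the complement of the others. If a Legendrian arc $\gamma$ in a contact $3$-manifold $(P,\alpha)$ contains a zigzag, then
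\begin{equation}\label{eqn:product}
\gamma\times S^{n-2}\subset (P\times T^*S^{n-2},\ \alpha-p\,\rd q)\quad\text{is loose},
\end{equation}
because the whole cotangent fiber is available to meet the size condition; compare \cite{MNPS}.

\begin{theorem}[Murphy \cite{Mu}]\label{thm:Murphy}
In a contact manifold of dimension at least five, every formal Legendrian embedding of a closed manifold is formally isotopic to a loose Legendrian embedding. Formally isotopic loose Legendrian embeddings are Legendrian isotopic.
\end{theorem}

\begin{theorem}[Casals--Murphy--Presas \cite{CMP}]\label{thm:CMP}
In dimension $2n-1\geq5$, a connected Legendrian meeting the belt sphere of an $(n-1)$-handle transversely in one point is loose. The $(+1)$-surgery along a loose Legendrian sphere is overtwisted.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{lem:flex}
If $K$ is a loose Legendrian sphere in an overtwisted manifold $M$, then $M(K)$ is overtwisted.
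\end{lemma}
\begin{proof}
Let $B\subset M$ be a closed smooth ball containing an overtwisted disk in its interior. The sphere $K$ can be smoothly isotoped into $M\setminus B$, so it is formally isotopic to a formal Legendrian there. By the existence part of Theorem \ref{thm:Murphy} in $M\setminus B$ and the uniqueness part in $M$, it is Legendrian isotopic to a sphere in $M\setminus B$. Surgery along that sphere does not touch $B$.
\end{proof}

\subsection{Connected sums}
Let $K,U\subset Y$ be disjoint Legendrian spheres. An isotropic arc from $K$ to $U$, with interior disjoint from both and with a suitable framing, determines a Legendrian sphere $K\#U$ that agrees with $K\cup U$ away from the arc. This is the cusp connected sum, or ambient $0$-surgery, of \cite{DR}. Its Legendrian isotopy class does not change under isotopies of the framed arc. We allow $K$ and $U$ to be linked with each other and with other Legendrians. If $\cL$ is a Legendrian link disjoint from $K$, $U$ and the arc, there is an exact Lagrangian cobordism with negative end $K\cup U\cup\cL$ and positive end $(K\#U)\cup\cL$. It consists of the trace of the surgery and the cylinder over $\cL$ \cite{DR}.

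By a \emph{standard unknot} we mean a Legendrian sphere that is Legendrian isotopic to the flying saucer in a Darboux ball.

\begin{lemma}\label{lem:sum}
Let $Y$ be connected.
\begin{enumerate}
\item\label{s1} If $U$ is loose in $Y\setminus K$, then $K\#U$ is loose for every framed arc.
\item\label{s2} If $U$ is a standard unknot in $Y\setminus K$, then $K\#U$ is Legendrian isotopic to $K$ for some framed arc. The arc can be chosen to miss any given Legendrian disjoint from $K\cup U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $B\subset Y\setminus K$ be a loose chart of $U$. It is a ball meeting $U$ in a disk. Isotopies of $U$ extend to contact isotopies supported near $U$, so we may assume that $B$ misses the endpoint of the arc. Since $K\cup U$ has codimension $n\geq3$, the arc can be smoothly isotoped off $B$, relative to its ends and without crossing $K\cup U$. An arc is a subcritical isotropic submanifold. By Gromov's $h$-principle \cite{EM}, the isotopy can be $C^0$-approximated by an isotropic one starting from the given arc. For the resulting arc, $B$ is a loose chart of $K\#U$.

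(2) Take a Darboux chart in which the front of $K$ has a cusp edge, and place a flying saucer $U_0$ next to that edge. The sum along the short horizontal arc only pushes the cusp edge outwards, so it is isotopic to $K$. A compactly supported contact isotopy of the connected manifold $Y\setminus K$ takes $U_0$ to $U$, and we use the image of the short arc. The last claim is general position.
\end{proof}

\section{Symplectic cohomology and Legendrian contact homology}\label{s:3}
\subsection{Symplectic cohomology}
Let $\K$ be a field. We use the following known facts about Weinstein domains of dimension $2n\ge6$ with $c_1=0$.
\begin{enumerate}[(F1)]
\item $SH^*(X;\K)=0$ if and only if the co-cores of all critical handles have vanishing wrapped Floer cohomology. This follows from the module structure \cite{Ri} and generation by co-cores \cite{CDGG,GPS}.
\item If $X'$ is obtained from $X$ by attaching subcritical handles, or critical handles along a loose link, then $SH^*(X';\K)=0$ if and only if $SH^*(X;\K)=0$. For subcritical handles see \cite{Ci}. In the critical case, the new co-cores are zero objects \cite{BEE,Mu}, and the wrapped Fukaya category of $X$ is the quotient of that of $X'$ by them \cite{GPS}. In particular, flexible domains have vanishing symplectic cohomology.
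\end{enumerate}

We also need the $P$-loose unknots of Lazarev and Sylvan, for $P=\{p\}$.

\begin{theorem}[{\cite[Theorem 1.2 and \S2]{LS}}]\label{thm:LS}
For $n\geq5$ and a prime $p$, there is a Legendrian sphere $U_p$ in a Darboux ball with the following properties. Let $W$ be subcritical and let $\Lambda\subset\partial W$ be a Legendrian sphere. The local connected sum $\Lambda\#U_p$ is formally isotopic to $\Lambda$. The wrapped Fukaya category over $\Z$ of $W\cup H_{\Lambda\#U_p}$ is obtained from that of $W\cup H_\Lambda$ by inverting $p$.
\end{theorem}

Hence, for a prime $q$, we have $SH^*(W\cup H_{\Lambda\#U_p};\F_q)=0$ exactly when $q=p$ or $SH^*(W\cup H_\Lambda;\F_q)=0$. The following examples are in the spirit of \cite{SS,AS}.

\begin{lemma}\label{lem:ball}
For every $n\ge3$, there is a Weinstein $2n$-ball $X$ with $SH^*(X;\K)\neq0$ for every field $\K$.
\end{lemma}
\begin{proof}
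Let $M$ be the Weinstein domain of Ramanujam's surface. It is contractible and contains a Floer theoretically essential Lagrangian torus \cite{SS}, so $SH^*(M;\K)\ne0$ \cite[\S5]{Se}. By the K\"unneth formula \cite{Oa}, the product $M\times DT^*S^{n-2}$ has nonzero symplectic cohomology. The product of a point of $\partial M$ with the zero section is an isotropic sphere in the boundary, with trivial conformal symplectic normal bundle. Attach an $(n-1)$-handle along it to get $X$. Then $X$ is contractible, and $SH^*(X;\K)\neq0$ by (F2). Its handles have index at most $n\le 2n-3$, so its boundary is simply connected. Hence $X$ is diffeomorphic to a ball.
\end{proof}

\subsection{Summing with a linked unknot}
Let $\cL=\cL_1\sqcup\dots\sqcup\cL_k\subset\R^{2n-1}$ be a generic link of Legendrian spheres, divided into pieces $\cL_i$ that may be disconnected. Its Chekanov--Eliashberg algebra $\cA(\cL_1,\dots,\cL_k)$ is the tensor algebra on the Reeb chords over the ring $\K e_1\oplus\dots\oplus\K e_k$, with one idempotent for each piece. The differential counts holomorphic disks with one positive puncture \cite{EES}. We use two more facts.
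\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item Suppose the $\cL_i$ are connected, and let $X$ be obtained from the ball by attaching handles along $\cL\subset\R^{2n-1}\subset S^{2n-1}$. Then $\cA(\cL_1,\dots,\cL_k)$ computes the wrapped Floer cohomology of the union of the co-cores \cite{BEE,Ek2,EL}. By (F1), $SH^*(X;\K)=0$ if and only if the unit of this algebra is exact.
\item An exact spin Lagrangian cobordism in the symplectization of $\R^{2n-1}$ induces a unital DGA map from the algebra of its positive end to that of its negative end; see \cite{Ek}, and \cite{Ka} for signs. Here we divide both ends into pieces according to the connected components of the cobordism.
\end{enumerate}

\begin{proposition}\label{prop:nonzero}
Let $W$ be the standard ball or a boundary connected sum of copies of $W_0$. Let $K_1,\dots,K_k,U$ be disjoint Legendrian spheres in $\partial W$, where $U$ is a standard unknot in $\partial W$, possibly linked with the $K_i$. Form $K_1\#U$ along any framed arc missing $K_2,\dots,K_k$, and set
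$$X=W\cup H_{K_1}\cup\dots\cup H_{K_k},\qquad X'=W\cup H_{K_1\#U}\cup H_{K_2}\cup\dots\cup H_{K_k}.$$
If $SH^*(X;\K)\ne0$, then $SH^*(X';\K)\neq0$.
\end{proposition}
\begin{proof}
First let $W$ be the ball, so that everything can be placed in $\R^{2n-1}$. The algebra of the flying saucer has one generator, of degree $n-1\ge2$, and zero differential. Hence $\cA(U)$ has an augmentation $\epsilon$. Call a chord \emph{mixed} if exactly one of its endpoints lies on $U$. Define a unital algebra map
$$\pi:\cA(K_1\cup U,K_2,\dots,K_k)\to\cA(K_1,\dots,K_k),\qquad
\pi(c)=\begin{cases}c&\text{if $c$ has no endpoint on $U$},\\ 0&\text{if $c$ is mixed},\\ \epsilon(c)e_1&\text{if both endpoints lie on $U$.}\end{cases}$$
We check that $\pi\partial c=\partial\pi c$. A disk whose boundary meets both $U$ and some $K_i$ has at least two mixed punctures. At least one of them is negative, so its word is killed by $\pi$. This settles the case of a mixed chord $c$. If $c$ has no endpoint on $U$, the remaining disks are exactly those counted in $\cA(K_1,\dots,K_k)$. If $c$ is a chord of $U$, the remaining disks are those counted in $\cA(U)$, and their sum is killed by $\epsilon$.

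Composing $\pi$ with the map (F4) of the connected sum cobordism gives a unital DGA map
$$\cA(K_1\#U,K_2,\dots,K_k)\to\cA(K_1,\dots,K_k).$$
If the unit is not exact in the target, it is not exact in the source, and we conclude by (F3).

Now let $W$ have $r\geq1$ summands $W_0$. The Legendrian lifts of the zero sections in pages of the summands form an $r$-component link. It is loose by Theorem \ref{thm:CMP}, and attaching handles along it gives the standard ball. Isotope it off a Darboux ball containing $U$, and perturb it off the $K_i$ and the arc. Then add a loose chart to each component without changing its formal class, inside a small ball disjoint from everything else. Call the result $\ell$. By Theorem \ref{thm:Murphy}, $\ell$ is Legendrian isotopic to the original link. So $W\cup H_\ell$ is Weinstein homotopic to the standard ball, and $U$ is a standard unknot in its boundary. Moreover, $\ell$ is loose in both $\partial X$ and $\partial X'$. The first case applies to $X\cup H_\ell$ and $X'\cup H_\ell$, and (F2) finishes the proof.
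\end{proof}

\section{Overtwistedness of the surgeries}\label{s:4}
In \S\ref{ss:meridian} we show that meridians become loose after $(+1)$-surgery. We construct $J$ and prove Theorem \ref{thm:local} in \S\ref{ss:J}, and deduce Theorem \ref{thm:main} in \S\ref{ss:inf}.

\subsection{Meridians}\label{ss:meridian}
We use the model of \S\ref{ss:model}. On $N_+$ we have $\lambda=2\rd(x\cdot y)-y\cdot\rd x$. Fix a unit vector $e\in\R^n$. Let $q\in e^\perp$ be geodesic normal coordinates on $\Lambda_+$ centered at $e$. Let $p$ be the coordinates of the covector $y\cdot\rd x$, and put $w=2x\cdot y-p\cdot q$. Then $\lambda=\rd w+q\cdot\rd p$.

\begin{definition}
A \emph{meridian} of $\Lambda$ is a Legendrian sphere given in these coordinates by
\begin{equation}\label{eqn:meridian}
p=a\sin t\,v,\qquad q=3c\sin t\cos t\,v,\qquad w=ac\cos^3t,
\end{equation}
where $t\in[0,\pi]$, $v\in S^{n-2}\subset e^\perp$, and $a,c>0$ are small constants.
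\end{definition}

The front of a meridian in the $(p,w)$-space is a flying saucer, so it is a standard unknot in a small Darboux ball. It is disjoint from $\Lambda=\{p=0,w=0\}$, and decreasing $a$ and $c$ shrinks it by an isotopy in the complement of $\Lambda$. The definition only uses standard coordinates near one point of $\Lambda$.

\begin{proposition}\label{prop:meridian}
A meridian $m\subset N\setminus\Lambda$ is loose in $N'\subset Y_\Lambda$.
\end{proposition}
\begin{proof}
We place $m$ in a connected family of Legendrian spheres in $N_+\setminus\Lambda_+$, and exhibit a zigzag in another member of the family. Write $u(s,v)=\cos s\,e+\sin s\,v$, and use $(\psi,v)\in[0,\pi]\times S^{n-2}$ as polar coordinates on $S^{n-1}$.

\smallskip\noindent\emph{Step 1: the family.} Let $\rho_0>0$, and let $R$ be a smooth, even, $2\pi$-periodic function with
\begin{equation}\label{eqn:R}
\int_0^\pi R(s)\cos s\,\rd s=2\pi.
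\end{equation}
Define $\theta(\psi)$ and $\rho(\psi)>0$ by
\begin{equation}\label{eqn:ode}
\theta'+2=R\cos\psi,\qquad 2\rho'/\rho=R\sin\psi,\qquad \theta(0)=0,\qquad\rho(0)=\rho_0,
\end{equation}
and consider the map
\begin{equation}\label{eqn:F}
F:S^{n-1}\to N_+\setminus\Lambda_+,\qquad F(\psi,v)=(x,y)=\big(u(\theta,v),\ \rho\,u(\theta+\psi,v)\big).
\end{equation}
By \eqref{eqn:R} we have $\theta(\pi)=0$. So $\theta$ is odd and $\rho$ is even about both $0$ and $\pi$, and $F$ is smooth at the poles. We have
$$x\cdot y/|y|=\cos\psi,\qquad x\wedge y/|y|=\sin\psi\ e\wedge v.$$
These formulas recover the point $u(\psi,v)$ smoothly from its image, so $F$ is an embedding. Since $e\cdot\rd v=v\cdot\rd v=0$, we have $y\cdot\rd x=\rho\sin\psi\,\rd\theta$. Therefore
\begin{equation}\label{eqn:leg}
F^*\lambda=\big(2\rho'\cos\psi-\rho\,(\theta'+2)\sin\psi\big)\rd\psi,
\end{equation}
which vanishes by \eqref{eqn:ode}. The pairs $(R,\rho_0)$ form a convex set, so all these spheres are Legendrian isotopic in $N_+\setminus\Lambda_+$.

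\smallskip\noindent\emph{Step 2: $m$ belongs to the family.} The sphere \eqref{eqn:meridian} has the form \eqref{eqn:F} with
$$\theta=3c\sin t\cos t,\qquad\rho\sin\psi=a\sin t,\qquad\rho\cos\psi=\tfrac12(w+p\cdot q)=\tfrac{ac}{2}\cos t\,(1+2\sin^2t).$$
Hence $\cot\psi=\frac c2(\cot t+\sin2t)$, and
$$\frac{\rd}{\rd t}(\cot t+\sin 2t)=2-4\sin^2t-\frac1{\sin^2t}\le-2.$$
Also $\rd\psi/\rd t=2/c$ at $t=0,\pi$. So $t\mapsto\psi$ extends to an odd diffeomorphism of $\R/2\pi\Z$ fixing $0$ and $\pi$. As functions of $\psi$, $\theta$ is odd and $\rho$ is even. Since $m$ is Legendrian, \eqref{eqn:leg} shows that \eqref{eqn:ode} holds with the smooth even function
$$R=(\theta'+2)\cos\psi+2(\rho'/\rho)\sin\psi.$$
Condition \eqref{eqn:R} follows from $\theta(0)=\theta(\pi)=0$.

\smallskip\noindent\emph{Step 3: a member with a zigzag.} Take $R=4\cos\psi$ and $\rho_0=1$, so that $\theta=\sin2\psi$ and $\rho=\exp(\sin^2\psi)$. The image $m_*\subset N_-$ of this sphere under $\Phi$ is given by
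$$x=\rho^2u(\theta,v),\qquad y=u(\phi,v),\qquad\text{where }\phi=\psi+\sin2\psi.$$
On $N_-$ we have $\lambda=\rd z+x\cdot\rd y$ with $z=x\cdot y$. The part of $N_-$ where $y\neq\pm e$ is $J^1(0,\pi)\times T^*S^{n-2}$, with base coordinates $(\phi,v)$. Along $m_*$, the covector $x\cdot\rd y$ has no $\rd v$ component. So, away from its two poles, $m_*$ is the product of the zero section $S^{n-2}$ with the Legendrian arc $\gamma$ whose front is
$$\psi\mapsto(\phi,z)=(\psi+\sin2\psi,\ \rho^2\cos\psi),\qquad0<\psi<\pi.$$
We compute
$$\phi'=4\cos^2\psi-1,\qquad z'=(4\cos^2\psi-1)\,\rho^2\sin\psi.$$
The slope of the front is $\rho^2\sin\psi$, which is positive and strictly increasing on $(0,\pi/2]$. There are exactly two cusps, at $\psi=\pi/3$ and $\psi=2\pi/3$, and they divide the front into three branches.

On the first branch $z>0$. The half of the middle branch with $\psi\le\pi/2$ is steeper than the first branch, so it lies strictly below it away from their common cusp. For $\psi>\pi/2$ we have $z<0$. So the first branch crosses neither of the other two. The symmetry $\psi\mapsto\pi-\psi$, $(\phi,z)\mapsto(\pi-\phi,-z)$ gives the same conclusion for the third branch. Thus the front is an embedded zigzag, and $m_*$ is loose in $N_-$ by \eqref{eqn:product}.

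\smallskip
Finally, the trace of the isotopy from $m$ to $\Phi^{-1}(m_*)$ and the loose chart of $m_*$ are compact. A scaling moves them into $N\setminus\Lambda$ and $N'$, respectively. Scaling changes $m$ only by decreasing $a$, which is an isotopy in $N\setminus\Lambda$. Hence $m$ is loose in $N'$.
\end{proof}

\begin{corollary}\label{cor:clasp}
Let $K,\Lambda$ be disjoint Legendrian spheres in a connected contact manifold $M$, and suppose that $\Lambda$ is loose in $M$, though not necessarily in $M\setminus K$. Let $m$ be a small meridian of $\Lambda$, and form $K\#m$ along any framed arc missing $\Lambda$. Then the $(+1)$-surgery along $\Lambda\subset M(K\#m)$ is overtwisted.
\end{corollary}
\begin{proof}
Surgeries along disjoint spheres commute, so the manifold in question is $M_\Lambda(K\#m)$. By Theorem \ref{thm:CMP}, $M_\Lambda$ is overtwisted. Take the neighborhood $N$ of $\Lambda$ to be disjoint from $K$. Then $m$ is loose in $M_\Lambda\setminus K$ by Proposition \ref{prop:meridian}, so $K\#m$ is loose in $M_\Lambda$ by Lemma \ref{lem:sum}\eqref{s1}. Now apply Lemma \ref{lem:flex}.
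\end{proof}

\subsection{The sphere $J$}\label{ss:J}
The manifold $Y_0$ is the open book with page $DT^*S^{n-1}$ and trivial monodromy. Let $K,Z\subset Y_0$ be the Legendrian lifts of the zero section in two different pages. Each of them meets the belt sphere of the $(n-1)$-handle of $W_0$ transversely in one point. Hence $Z$ is loose in $Y_0$, and $W_0\cup H_K$ is Weinstein homotopic to the standard ball.

The boundary $Y_0(K)$ is the open book whose monodromy is one positive Dehn twist. This is the open book of $\sum z_j^2$ on $S^{2n-1}\subset\C^n$, in which the zero section of a page is the real sphere $\R^n\cap S^{2n-1}$. Thus $Z$ is a standard unknot in $Y_0(K)$.

Let $m$ be a meridian of $Z$, contained in a small Darboux ball $B$ disjoint from $K$. By Lemma \ref{lem:sum}\eqref{s2}, we can form
$$K'=K\#m$$
along an arc missing $Z$, in such a way that $K'$ is Legendrian isotopic to $K$ in $Y_0$. This isotopy is allowed to cross $Z$. It gives a Weinstein homotopy from $W_0\cup H_{K'}$ to the standard ball, and hence a contactomorphism $Y_0(K')\simeq(S^{2n-1},\xi_{\std})$.

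\begin{definition}
The sphere $J\subset(S^{2n-1},\xi_{\std})$ is the image of $Z\subset Y_0(K')$ under this contactomorphism.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Form $M=Y\#Y_0$. In $Y$ we use a point outside $\Lambda$. In $Y_0$ we use a point outside $K\cup K'\cup Z\cup B$ and outside a loose chart of $Z$. Join $\Lambda$ to $Z$ by a framed isotropic arc that misses $K$, $B$, and a neighborhood of the arc defining $K'$. This gives a sphere $\Lambda\#Z$, disjoint from $K$ and $K'$, of which $m$ is a meridian. By the definition of $J$,
$$\big(M(K'),\ \Lambda\#Z\big)\simeq\big(Y\#S^{2n-1},\ \Lambda\#J\big).$$

Since $Z$ is loose in $M\setminus\Lambda$, the sphere $\Lambda\#Z$ is loose in $M$ by Lemma \ref{lem:sum}\eqref{s1}. Corollary \ref{cor:clasp} now gives \eqref{l1}.

For \eqref{l2}, we have $M=\partial(W\natural W_0)$. Consider
$$X_1=(W\natural W_0)\cup H_K\cup H_{\Lambda\#Z},\qquad X_2=(W\natural W_0)\cup H_{K\#m}\cup H_{\Lambda\#Z}.$$
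Cancelling $H_K$ presents $X_1$ as $W$ with one handle, attached along a connected sum of $\Lambda$ with a standard unknot. By Proposition \ref{prop:nonzero}, $SH^*(W\cup H_\Lambda;\K)\neq0$ implies $SH^*(X_1;\K)\ne0$. A second application of that proposition, to $W\natural W_0$ with $K_1=K$, $K_2=\Lambda\#Z$ and $U=m$, gives $SH^*(X_2;\K)\neq0$. Cancelling $H_{K\#m}$ shows that $X_2$ is Weinstein homotopic to $W\cup H_{\Lambda\#J}$. If $\Lambda\#J$ were loose, this domain would be flexible, contradicting (F2).
\end{proof}

\subsection{Infinitely many non-loose Legendrians}\label{ss:inf}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda\subset Y_0$ be an attaching sphere of the ball in Lemma \ref{lem:ball}, which exists by \cite{La}; see also \cite[\S4.4]{Zh}.

A local connected sum does not change the homotopy class of $\Lambda$. By the Whitney trick, any sphere obtained in this way is smoothly isotopic to one meeting the belt sphere of $W_0$ transversely in one point. Attaching a smooth $n$-handle to $W_0$ along it, with any framing, therefore gives a ball. In particular, the Weinstein handle attachment is diffeomorphic to a ball, and the $(+1)$-surgery is diffeomorphic to $S^{2n-1}$. By Theorem \ref{thm:local}, the sphere $\Lambda\#J$ proves the first assertion.

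For $n\geq5$, put
$$\Lambda_p=(\Lambda\#J)\#U_p=(\Lambda\#U_p)\#J,$$
where the two sums are made near different points of $\Lambda$. Property (1) follows from the first description and Theorem \ref{thm:LS}, because $W_0\cup H_{\Lambda\#J}$ has nonzero symplectic cohomology over every field.

By (1) and (F2), $\Lambda_p$ is not loose. By Theorem \ref{thm:LS}, it is formally isotopic to $\Lambda\#J$. Suppose that a contactomorphism $f$ of $Y_0$ takes $\Lambda_p$ to $\Lambda_q$. Then $\Lambda_q$ is a local connected sum $f(\Lambda\#J)\#U_p$. Theorem \ref{thm:LS} gives $SH^*(X_q;\F_p)=0$, so $p=q$. This proves (2).

By the second description of $\Lambda_p$ and Theorem \ref{thm:local}\eqref{l1}, the $(+1)$-surgery along $\Lambda_p$ is overtwisted. Formally isotopic Legendrian spheres have diffeomorphic $(+1)$-surgeries with homotopic almost contact structures. Homotopic overtwisted contact structures on a closed manifold are isotopic \cite{BEM}, and (3) follows.
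\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
By Theorem \ref{thm:main}(3), the dual spheres of the $\Lambda_p$ can be viewed in a single overtwisted contact sphere. Each has Legendrian surgery $Y_0$. Its complement is $Y_0\setminus\Lambda_p$, which is tight because $Y_0$ is Weinstein fillable \cite{BEM}. A contactomorphism relating two of these parametrized spheres induces a contactomorphism of their Legendrian surgeries that matches the belt spheres $\Lambda_p$ and $\Lambda_q$. By Theorem \ref{thm:main}(2), this forces $p=q$.
\end{proof}

\end{document}
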